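\documentclass{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
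\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\title{Infinitesimal rational actions with one extra dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract:} Let $G$ be an infinitesimal group scheme over a field $k$, with Lie algebra of dimension $s$. We prove that every $k$-variety of dimension at least $s+1$ carries a generically free rational action of $G$. No assumption is made on $G$ or on $k$, and the bound $s+1$ is optimal. Dimension $s$ is enough if the Frobenius kernel of $G$ has no quotient $\alpha_p$, or if $G$ is unipotent. Over a perfect field we deduce an existence criterion for actions of arbitrary finite group schemes.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ and $X$ be a $k$-variety of positive dimension, with function field $K$. Even when $X$ has no birational automorphisms, it has many infinitesimal symmetries. Indeed $K$ is purely inseparable over its subfields $kK^{p^n}$, and such extensions have large automorphism group schemes \cite{Chase}. One can therefore ask which infinitesimal $k$-group schemes $G$ act freely on $\spec(K)$, or equivalently act rationally and generically freely on $X$. For $X$ a projective space, this is a question about infinitesimal subgroups of the Cremona group.

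Put $s=\dim_k(\Lie(G))$. The inequality $\dim(X)\geq s$ is necessary \cite[Proposition 3.14]{Gouthier}. Brion showed that it is sufficient when $G$ is diagonalizable \cite[Remark 3.8]{Brion}. Gouthier showed that it is sufficient when $k$ is perfect and $G$ is commutative unipotent, or more generally commutative trigonalizable \cite[Theorem 1.4 and Remark 5.13]{Gouthier}. For non-commutative trigonalizable groups she obtains actions in large dimension, by embedding $G$ in a matrix group \cite[Corollary 5.6]{Gouthier}. This device applies to any $G\subseteq\GL_m$ and gives actions in dimension $m^2$, but $m$ cannot be bounded in terms of $s$. Godeaux--Serre constructions also apply to all finite group schemes \cite{Bassan}, but they do not allow one to prescribe $X$. Finally, the recent counterexample of Erol and Valloni to the Noether problem \cite{EV} implies that the inequality $\dim(X)\geq s$ is not always sufficient (see Section \ref{obstructions}).

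Our main result is that a single extra dimension removes every obstruction.

\begin{thm}\label{mainthm}
Let $k$ be any field of characteristic $p>0$, $G$ be any infinitesimal $k$-group scheme and $s=\dim_k(\Lie(G))$. A $k$-variety $X$ admits a generically free rational action of $G$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\dim(X)\geq s+1$;
\item $\dim(X)=s$ and $\Hom(\ker(F_G),\alpha_p)=0$;
\item $\dim(X)=s$ and $G$ is unipotent.
\end{enumerate}
\end{thm}

The main case is (i). It says in particular that every restricted Lie algebra of dimension $s$ is realized by derivations of $k(t_0,\dots,t_s)$ that are linearly independent over this field. The hypothesis in (ii) means that $\Lie(G)$ is spanned by brackets and $p$th powers. It holds whenever $\Lie(G)$ is simple and non-abelian, for instance of Cartan type. Case (iii) is a by-product of the proof of (i), and it contains the existence statement of Gouthier's theorem.

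Let $\nu(G)$ be the least integer $N$ such that $G$ acts rationally and generically freely on all $k$-varieties of dimension $\geq N$. The Theorem gives
$$\nu(G)\in\{s,s+1\},$$
and the second value occurs over every field.

\begin{prop}\label{sharp}
Let $r$ be the least integer with $p^r\geq5$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $s\geq 3+3r$, or
\item $k$ is imperfect, $p$ is odd and $s\geq2$.
\end{enumerate}
Then some $k$-group scheme of height one with Lie algebra of dimension $s$ has no generically free rational action on $\Pj^s_k$. In case (b) it can be chosen commutative.
\end{prop}

For $p\geq5$, both the group and the key estimate in (a) are due to Erol and Valloni. We adapt their argument so as to cover all $p$. We do not characterize the groups with $\nu(G)=s$, and over a perfect field we do not determine the least $s$ for which the value $s+1$ occurs.

Over a perfect field, Theorem \ref{mainthm} has the following counterpart for all finite group schemes.

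\begin{corollary}\label{finite}
Let $k$ be perfect, $G$ be a finite $k$-group scheme and $X$ be a $k$-variety with $\dim(X)\neq\dim_k(\Lie(G))$. Then $G$ has a generically free rational action on $X$ if and only if $\dim(X)>\dim_k(\Lie(G))$ and $G_{\mathrm{red}}$ has one. In that case every generically free rational action of $G_{\mathrm{red}}$ on $X$ extends to one of $G$.
\end{corollary}

Gouthier's theorem also asserts that generically free actions of the Frobenius kernels of $G$ extend to $G$. For general $G$ this fails, and no fixed number of extra dimensions repairs it.

\begin{prop}\label{noextension}
Let $k$ be perfect and $c\geq0$. There are an infinitesimal $k$-group scheme $G$, with Lie algebra of some dimension $s$, and a generically free rational action of $\ker(F_G)$ on $\Pj^{s+c}_k$ which does not extend to a rational action of $G$.
\end{prop}

The proof of Theorem \ref{mainthm} uses no composition series of $G$. Let $q$ be a large power of $p$ and $N=\dim(X)$. Then $K$ is a form of $B=L[x_1,\dots,x_N]/(x_1^q,\dots,x_N^q)$ over $L=kK^q$. It is easy to make $G$ act freely on $B$. We then twist $B$ repeatedly, each time by a group of multiplicative type that commutes with $G$, until it becomes isomorphic to $K$. The extra dimension guarantees that the centralizer of $G$ contains enough such groups. Two classical arguments served as guides: the construction of tori from semisimple elements of the Lie algebra by Borel and Springer \cite{BS}, and Albert's use of norms from separable extensions to move the inseparable splitting field of a cyclic $p$-algebra \cite[Chapter VII]{Albert}.

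\vspace{1em}
\noindent\textbf{Outline of the paper.} Section \ref{FGS} introduces uniform group schemes and studies their subgroups of multiplicative type. In Section \ref{actions} we construct free actions on truncated polynomial algebras and show that their centralizers have uniform Frobenius kernel. Section \ref{twists} contains the two main steps, Propositions \ref{span} and \ref{twist}. Theorem \ref{mainthm} and Corollary \ref{finite} are proved in Section \ref{genfree}, and Propositions \ref{sharp} and \ref{noextension} in Section \ref{obstructions}.

\section{Finite group schemes}\label{FGS}

All fields have characteristic $p>0$. Varieties are separated, geometrically integral and of finite type. For an affine group scheme $H$ of finite type we write $H_i=\ker(F_H^i)$. In Sections \ref{FGS}--\ref{genfree} we fix an integer $n\geq1$, put $q=p^n$, and work over a field $L$ with algebraic closure $\overline L$. We use the following standard facts.

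\begin{enumerate}[label=(F\arabic*)]
\item The functor $\Lie$ is an equivalence between finite group schemes of height $\leq1$ and finite-dimensional restricted Lie algebras \cite[II.\S7]{DG}.
\item The Hopf algebra of an infinitesimal group scheme over $\overline L$ is isomorphic, as an algebra, to $\overline L[y_1,\dots,y_d]/(y_1^{p^{e_1}},\dots,y_d^{p^{e_d}})$ for some $e_i\geq1$ \cite[14.4]{Waterhouse}.
\item Subgroups, quotients and extensions of unipotent group schemes are unipotent. Every homomorphism from a group scheme of multiplicative type to a unipotent one is trivial. A non-trivial unipotent group scheme has a non-zero homomorphism to $\mathbb G_a$ \cite[IV.\S2]{DG}.
\end{enumerate}

\subsection{Uniform algebras and group schemes}

\begin{defi}[Uniform algebra]
An $L$-algebra $B$ is \textit{uniform of rank $N$} if
$$B\otimes_L\overline L\simeq\overline L[x_1,\dots,x_N]/(x_1^q,\dots,x_N^q).$$
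An infinitesimal $L$-group scheme is \textit{uniform} if its Hopf algebra is uniform.
\end{defi}

\begin{rmk}\label{coordinates}
Let $\fm$ be the maximal ideal of $L[x_1,\dots,x_N]/(x_1^q,\dots,x_N^q)$. Elements of $\fm$ that lift a basis of $\fm/\fm^2$ generate the algebra and have zero $q$th power. By a dimension count, they can be used as coordinates in place of the $x_i$.
\end{rmk}

\begin{example}\label{uniformexamples}\leavevmode
\begin{enumerate}
\item Let $K$ be the function field of a $k$-variety of dimension $N$ and $L=kK^q$. If $t_1,\dots,t_N$ is a separating transcendence basis, then $K=k(t_1,\dots,t_N)\otimes_{k(t_1^q,\dots,t_N^q)}L$. Hence $K$ is a uniform $L$-algebra of rank $N$.
\item The Frobenius kernel $(\GL_m)_n$ is uniform of rank $m^2$.
\item An infinitesimal group scheme of multiplicative type is uniform if and only if its group of geometric characters is a free $\Z/q\Z$-module.
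\end{enumerate}
\end{example}

\subsection{Subgroups of multiplicative type}

\begin{lemma}\label{semisimple}
Let $H\subseteq\GL(V)$ be an infinitesimal $L$-group scheme and $Q\geq\dim_L(V)$ be a power of $p$.
\begin{enumerate}
\item For every $\xi\in\Lie(H)\subseteq\End(V)$, the element $\xi^Q$ lies in the Lie algebra of an $L$-subgroup scheme of $H$ of multiplicative type.
\item If $H$ has no non-trivial $L$-subgroup scheme of multiplicative type, then $H$ is unipotent.
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item By Jordan decomposition, $\xi^Q$ is diagonalizable over $\overline L$. The elements $\xi^{Qp^i}$, $i\geq0$, span a restricted subalgebra of $\Lie(H)$. The subgroup scheme that corresponds to it by (F1) is conjugate over $\overline L$ to a group of diagonal matrices, so it is of multiplicative type.
\item By the first point, $\Lie(H)$ consists of nilpotent endomorphisms. By Engel's theorem and (F1), $H_1$ is unipotent. The morphism $F^{i-1}$ embeds $H_i/H_{i-1}$ in $H_1^{(p^{i-1})}$, so $H$ is unipotent by (F3).\qedhere
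\end{enumerate}
\end{proof}

\begin{prop}\label{maxtori}
Let $\Gamma$ be a uniform $L$-group scheme and $T$ be maximal among its $L$-subgroup schemes of multiplicative type. Then $T$ is uniform.
\end{prop}

\begin{proof}
Let $Z$ be the centralizer of $T$ in $\Gamma$. We first show that $Z$ is uniform. Conjugation by $T$ grades $\overline L[\Gamma]$ by the characters of $T_{\overline L}$, and the augmentation ideal is homogeneous. By Remark \ref{coordinates} we can choose homogeneous coordinates. The ideal of $Z_{\overline L}$ is generated by the homogeneous elements of non-zero degree, hence by the coordinates of non-zero degree. So $Z$ is uniform, say of rank $d$.

Next we show that $Z/T$ is unipotent. Let $T'\subseteq Z/T$ be of multiplicative type and $T''\subseteq Z$ be its preimage. As $T$ is central in $Z$, the commutator of $T''$ defines a homomorphism $T'\to\underline{\Hom}(T',T)$. Its source is infinitesimal and its target is \'etale, so $T''$ is commutative. The Cartier dual of $T''$ is an extension of \'etale group schemes, so $T''$ is of multiplicative type. By maximality $T'$ is trivial, and Lemma \ref{semisimple} applies.

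The homomorphism $F^{n-1}\colon Z\to Z_1^{(p^{n-1})}$ is an epimorphism, since its source, kernel and target have orders $p^{nd}$, $p^{(n-1)d}$ and $p^d$. Therefore $Z_1^{(p^{n-1})}/F^{n-1}(T)$ is a quotient of $Z/T$, and it is unipotent. By (F3) we get
$$T_1^{(p^{n-1})}\subseteq F^{n-1}(T).$$
Write $T_{\overline L}\simeq\prod_{i=1}^h\mu_{p^{e_i}}$ with $1\leq e_i\leq n$. The left-hand side has order $p^h$. The right-hand side has order $p^{h'}$, where $h'$ is the number of indices with $e_i=n$. Hence $e_i=n$ for all $i$.
\end{proof}

\section{Actions on uniform algebras}\label{actions}

In this section and the next, $G$ is an infinitesimal $L$-group scheme of height $\leq n$, with Lie algebra $\fg$ of dimension $s$.

An action of a finite group scheme is \textit{free} if all geometric points have trivial stabilizer. If $G$ acts freely on the spectrum of a finite $L$-algebra $B$, then $\spec(B)\to\spec(B^G)$ is a $G$-torsor \cite[III.\S2, 6.1]{DG}. By faithfully flat descent, every $G$-equivariant $B$-module $V$ then satisfies
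\begin{equation}\label{descent}
V=B\cdot V^G\qquad\text{and}\qquad H^1(G,V)=0.
\end{equation}
For the second equality, note that the Hochschild complex of $V$ is the Amitsur complex of the $B^G$-module $V^G$.

\subsection{Models}

\begin{defi}[Model]
A \textit{model of rank $N$} is a uniform $L$-algebra $B$ of rank $N$ together with a free action of $G$ on $\spec(B)$.
\end{defi}

\begin{rmk}\label{orbit}
Let $B$ be a model with maximal ideal $\fm$ and residue field $L$. The orbit of the closed point is isomorphic to $G$, and it is the closed fiber of $\spec(B)\to\spec(B^G)$. Its ideal is therefore generated by $\fm\cap B^G$. In particular, the image of $\fm\cap B^G$ in $\fm/\fm^2$ has codimension $s$.
\end{rmk}

\begin{lemma}\label{firstmodel}
For every $N\geq s$ there is a model of rank $N$ with residue field $L$.
\end{lemma}

\begin{proof}
Embed $G$ in $\GL_m$ with $m^2\geq N$. Then $G\subseteq(\GL_m)_n$, and translation makes $R=L[(\GL_m)_n]$ a model of rank $m^2$. By Remark \ref{orbit}, the maximal ideal $\fm$ of $R$ contains $m^2-N$ invariants that are linearly independent modulo $\fm^2$. They define a $G$-stable closed subscheme, on which the action is free. Its algebra is uniform of rank $N$ by Remark \ref{coordinates}.
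\end{proof}

\subsection{The centralizer of an action}

For a model $B$, let $\mathcal A_B\subseteq\GL(B)$ be the closed subgroup scheme of algebra automorphisms that commute with $G$. We set
$$\Gamma_B=(\mathcal A_B)_n,\qquad \fd=\Lie(\Gamma_B)=\Der_L(B)^G.$$
These constructions commute with extension of the base field. The next result holds even when $G$ itself is not uniform, and this is what allows us to treat all infinitesimal group schemes.

\begin{prop}\label{centralizer}
For every model $B$, the group scheme $\Gamma_B$ is uniform.
\end{prop}

\begin{proof}
We may assume that $L=\overline L$ and $B=L[x_1,\dots,x_N]/(x_1^q,\dots,x_N^q)$. Put $R_j=L[t]/(t^j)$. We claim that, for every $D\in\fd$, the point $\id+tD\in\mathcal A_B(R_2)$ lifts to $\mathcal A_B(R_q)$.

Suppose that it lifts to $\gamma_j\in\mathcal A_B(R_j)$, with $2\leq j<q$. Choose lifts $f_i\in B\otimes R_{j+1}$ of the $\gamma_j(x_i)$. They lie in the ideal $(x_1,\dots,x_N,t)$, and $t^q=0$ in $R_{j+1}$, so $f_i^q=0$. Thus $x_i\mapsto f_i$ defines an $R_{j+1}$-algebra automorphism $\gamma$ lifting $\gamma_j$. Since $\gamma_j$ commutes with $G$, for every $L$-algebra $S$ and $g\in G(S)$ we have
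$$g\gamma g^{-1}=(\id+t^jc(g))\,\gamma\qquad\text{with }c(g)\in\Der_L(B)\otimes S.$$
Moreover $c(gh)=c(g)+g\,c(h)\,g^{-1}$. By \eqref{descent}, there is $D'\in\Der_L(B)$ such that $c(g)=gD'g^{-1}-D'$. Then $(\id-t^jD')\gamma$ lifts $\gamma_j$ and commutes with $G$. This proves the claim.

The lift we obtain is the identity modulo $t$, so it lies in $\Gamma_B(R_q)$. By (F2) we can write $L[\Gamma_B]=L[y_1,\dots,y_d]/(y_i^{p^{e_i}})$ with $1\leq e_i\leq n$. Apply the claim to the tangent vector dual to $y_i$. We get a homomorphism $L[\Gamma_B]\to R_q$ which sends $y_i$ to $t$ modulo $t^2$. Hence $t^{p^{e_i}}=0$ in $R_q$, that is $e_i=n$.
\end{proof}

\section{Invariant derivations and twisted forms}\label{twists}

Let $B$ be a model of rank $N$, $K/L$ be a field extension and $a\colon B\to K$ be a homomorphism of $L$-algebras. We write $\Theta_a=\Der_L(B,K)$ for the tangent space of $\spec(B\otimes_LK)$ at $a$. It has dimension $N$ over $K$. Consider the $K$-linear map
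$$\ev\colon\fd\otimes_LK\to\Theta_a,\qquad D\otimes1\mapsto a\circ D.$$
This map is surjective. Indeed, over $\overline K$ the derivations $\partial/\partial x_i$ of $B$ give a basis of $\Theta_a$, and $\Der_L(B)=B\cdot\fd$ by \eqref{descent}.

\subsection{Semisimple derivations}

The extra dimension is used in the following Proposition.

\begin{prop}\label{span}
Assume that $L$ is infinite, and that either $N>s$ or $\Hom(G_1,\alpha_p)=0$. Let $Q>\dim_L(B)$ be a power of $p$. Then the vectors $\ev(D^Q)$, for $D\in\fd$, span $\Theta_a$ over $K$.
\end{prop}

\begin{proof}
Let $\ell$ be a linear form on $\Theta_a$ which kills these vectors. The polynomial function $D\mapsto\ell(\ev(D^Q))$ on $\fd\otimes_L\overline K$ vanishes on $\fd$, hence everywhere, as $L$ is infinite. The space $\Hom(G_1,\alpha_p)$ consists of the primitive elements of $L[G_1]$, so it commutes with field extension. We may therefore assume that $L=K$ is algebraically closed, and we put $\fm=\ker(a)$.

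The differential of $D\mapsto D^Q$ at $D$ sends $D'$ to $\sum_{i=0}^{Q-1}D^iD'D^{Q-1-i}=(\ad D)^{Q-1}(D')$. Consequently
\begin{equation}\label{derivative}
\ell\left(\ev\left((\ad D)^{Q-1}(D')\right)\right)=0\qquad\text{for all }D,D'\in\fd.
\end{equation}

\textit{First case: $N>s$.} By Remark \ref{orbit} there is $w\in B^G$ with $w-1\in\fm\setminus\fm^2$. As $\ev$ is surjective, there is $D_0\in\fd$ such that $D_0(w)$ is a unit. This unit is invariant, so
$$D=\frac{w}{D_0(w)}\,D_0$$
lies in $\fd$, and $D(w)=w$. Write $\fd=\fd'\oplus\fd''$, where $\ad D$ is nilpotent on $\fd'$ and invertible on $\fd''$. By \eqref{derivative}, $\ell\circ\ev$ vanishes on $\fd''$. For every $D'\in\fd$ we have
$$(\ad D-\id)(wD')=w\,[D,D'].$$
So $w\fd'$ lies in the generalized eigenspace of $\ad D$ for the eigenvalue $1$, and thus in $\fd''$. Since $\ev(wD')=\ev(D')$, the form $\ell\circ\ev$ also vanishes on $\fd'$. Hence $\ell=0$.

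\textit{Second case: $N=s$.} Now $\fm\cap B^G\subseteq\fm^2$ by Remark \ref{orbit}. So every $D\in\fd$ preserves $\fm\cap B^G$, and therefore the ideal of the orbit of $a$. Restriction to this orbit is a homomorphism of restricted Lie algebras from $\fd$ to the invariant derivations of $L[G]$, that is to $\fg$. Under the identification $\Theta_a=\fg$, it is the surjection $\ev$. We must then show that the span $\fn$ of the elements $\xi^Q$, for $\xi\in\fg\subseteq\End(L[G])$, is all of $\fg$.

Each $\zeta=\xi^Q$ is diagonalizable, hence so is $\ad\zeta$, and $[\zeta,\fg]=(\ad\zeta)^{Q-1}(\fg)$. This space lies in $\fn$, because \eqref{derivative} holds for every $\ell$ vanishing on $\fn$. Thus $\fn$ is an ideal. It is stable under $p$th powers, by Jacobson's formula and the equality $\zeta^p=(\xi^p)^Q$. The $p$-map of $\fg/\fn$ is nilpotent, so the corresponding quotient of $G_1$ is unipotent by Lemma \ref{semisimple}. As $\Hom(G_1,\mathbb G_a)=\Hom(G_1,\alpha_p)=0$, this quotient is trivial by (F3).
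\end{proof}

\begin{corollary}\label{enoughtori}
Under the assumptions of Proposition \ref{span}, for every proper $K$-subspace $W\subset\Theta_a$ there is a uniform $L$-subgroup scheme $T\subseteq\Gamma_B$ of multiplicative type with $\ev(\Lie(T))\not\subseteq W$.
\end{corollary}

\begin{proof}
Choose $D\in\fd$ with $\ev(D^Q)\notin W$. By Lemma \ref{semisimple}, $D^Q$ lies in the Lie algebra of an $L$-subgroup scheme $T\subseteq\Gamma_B$ of multiplicative type, which we may take maximal. Then $T$ is uniform by Propositions \ref{centralizer} and \ref{maxtori}.
\end{proof}

\subsection{Twisting a model}

From now on $K/L$ is a field extension which is uniform of rank $d\geq1$. Then $K^q\subseteq L$ and $\dim_K(\Der_L(K))=d$. The field $L$ is imperfect, hence infinite. For any $L$-algebra $B$ and any homomorphism $a\colon B\to K$, consider the $K$-linear map
$$da\colon\Der_L(K)\to\Der_L(B,K),\qquad\partial\mapsto\partial\circ a.$$

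\begin{lemma}\label{surjective}
If $da$ is injective, then $a$ is surjective.
\end{lemma}

\begin{proof}
The image of $a$ is a field $K'$ between $L$ and $K$. If $K'\neq K$, the purely inseparable extension $K/K'$ has a non-zero derivation, and this derivation lies in $\ker(da)$.
\end{proof}

\begin{defi}[Marked model]
A \textit{marked model} is a pair $(B,a)$, where $B$ is a model and $a\colon B\to K$ is a homomorphism of $L$-algebras.
\end{defi}

We want to modify a marked model so that $\ker(da)$ shrinks. Here is the simplest instance of the construction.

\begin{example}
Take $G$ trivial, $B=L[w]/(w^q-1)$ and $a(w)=1$, so that $da=0$. For $x\in K^\times$, the $L$-subalgebra $B'\subseteq B\otimes_LK$ generated by $w\otimes x$ is a form of $B$, isomorphic to $L[Y]/(Y^q-x^q)$. The marking $a$ induces the marking $a'\colon Y\mapsto x$, and $\ker(da')$ consists of the derivations that kill $x$. Here we have twisted $B$ by $\mu_q$. For a non-split group we replace $x$ by a product of Galois conjugates.
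\end{example}

\begin{prop}\label{twist}
Let $(B,a)$ be a marked model with $\ker(da)\neq0$. Let $T\subseteq\Gamma_B$ be a uniform subgroup scheme of multiplicative type whose Lie algebra $\ft$ satisfies $\ev(\ft)\not\subseteq\Ima(da)$. Then there is a marked model $(B',a')$ of the same rank with $\ker(da')\subsetneq\ker(da)$.
\end{prop}

\begin{proof}
Fix $x\in K$ which is not killed by all the elements of $\ker(da)$. Let $E=L(e_0)$ be a finite Galois extension of $L$ splitting $T$, with group $\Delta$. Then $K_E=K\otimes_LE$ is a field, $K_E^q\subseteq E$ and $x\notin E$. We extend $a$ and the elements of $\Der_L(K)$ by $E$-linearity.

Let $M$ be the character group of $T_E$. It is a free $\Z/q\Z$-module with an action of $\Delta$. The action of $T$ gives a grading $B_E=\bigoplus_{m\in M}B_m$. Each $B_m$ is stable under $G_E$, and $\sigma(B_m)=B_{\sigma m}$ for $\sigma\in\Delta$. We have $\ft\otimes_LK_E=\Hom(M,K_E)$, where $\xi$ acts on $B_m$ as multiplication by $\xi(m)$. The subspace $\ft\otimes_LK$ consists of the $\Delta$-equivariant homomorphisms.

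\textit{First step: choice of a direction.} For $\lambda\in\Hom(M,\Z/q\Z)$ and $\sigma\in\Delta$, let $\lambda_\sigma\in\Hom(M,\F_p)$ be the reduction of $\lambda\circ\sigma^{-1}$. For $e\in E$ put
$$\xi_{\lambda,e}=\sum_{\sigma\in\Delta}\frac{\lambda_\sigma}{x-\sigma e}.$$
This homomorphism is $\Delta$-equivariant, so it lies in $\ft\otimes_LK$. We claim that these elements span $\ft\otimes_LK$.

Let $\ell$ be a $K$-linear form killing all of them, extended by $K_E$-linearity. Taking $e=e_0+c$ with $c\in L$, we see that the rational function
$$\sum_{\sigma\in\Delta}\frac{\ell(\lambda_\sigma)}{Y-\sigma e_0}\in K_E(Y)$$
vanishes at the infinitely many points $Y=x-c$. So it is zero. Since the $\sigma e_0$ are distinct, $\ell(\lambda_{\id})=0$. As $M$ is free over $\Z/q\Z$, the $\lambda_{\id}$ exhaust $\Hom(M,\F_p)$, which spans $\Hom(M,K_E)$. Hence $\ell=0$, proving the claim.

We can thus fix $\lambda$ and $e$ such that $\xi=\xi_{\lambda,e}$ satisfies $\ev(\xi)\notin\Ima(da)$.

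\textit{Second step: the twisted model.} For $m\in M$ put
$$u_m=\prod_{\sigma\in\Delta}(x-\sigma e)^{\lambda(\sigma^{-1}m)}\in K_E^\times,$$
where the exponents are represented by integers. Since $K_E^q\subseteq E$, the line $Eu_m$ does not depend on the representatives. For $\sigma\in\Delta$ and $\partial\in\Der_L(K)$ we have
\begin{equation}\label{lines}
Eu_m\cdot Eu_{m'}=Eu_{m+m'},\qquad\sigma(Eu_m)=Eu_{\sigma m},\qquad\partial(u_m)=\partial(x)\,\xi(m)\,u_m.
\end{equation}
Consider
$$C=\bigoplus_{m\in M}B_m\otimes u_m\ \subseteq\ B_E\otimes_EK_E=(B\otimes_LK)\otimes_LE.$$
By \eqref{lines}, $C$ is an $E$-subalgebra stable under $\Delta$. It is also stable under $G_E$, and the natural map $C\otimes_EK_E\to B_E\otimes_EK_E$ is bijective. By Galois descent, $B'=C^\Delta$ is a $G$-stable $L$-subalgebra of $B\otimes_LK$, and
\begin{equation}\label{form}
B'\otimes_LK\longrightarrow B\otimes_LK
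\end{equation}
is a $G$-equivariant isomorphism of $K$-algebras. Uniformity and freeness can be checked after a field extension, so $B'$ is a model of the same rank as $B$. Let $a'$ be the restriction to $B'$ of the homomorphism $B\otimes_LK\to K$, $b\otimes y\mapsto a(b)y$.

\textit{Third step: the new differential.} The isomorphism \eqref{form} identifies $\Theta_{a'}$ with $\Theta_a$. For $b\in B_m$ and $\partial\in\Der_L(K)$, formula \eqref{lines} gives
$$\partial\big(a'(b\otimes u_m)\big)=u_m\Big(\partial(a(b))+\partial(x)\,\xi(m)\,a(b)\Big).$$
This says that
$$da'(\partial)=da(\partial)+\partial(x)\ev(\xi).$$
Since $\ev(\xi)\notin\Ima(da)$, we obtain $\ker(da')=\{\partial\in\ker(da)\mid\partial(x)=0\}$. By the choice of $x$, this is a proper subspace of $\ker(da)$.
\end{proof}

\section{Generically free rational actions}\label{genfree}

\subsection{Proof of the main Theorem}

We first prove a statement about purely inseparable field extensions. In it, the group scheme only needs to be defined over $L$.

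\begin{thm}\label{fieldthm}
Let $K/L$ be a field extension which is uniform of rank $d$, and $G$ be an infinitesimal $L$-group scheme of height $\leq n$ with Lie algebra of dimension $s$. Then $G$ acts freely on the $L$-scheme $\spec(K)$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $d\geq s+1$;
\item $d=s$ and $\Hom(G_1,\alpha_p)=0$;
\item $d=s$ and $G$ is unipotent.
\end{enumerate}
\end{thm}

\begin{proof}
If $d=0$ then $G$ is trivial, so we assume $d\geq1$. Put $N=d$ in cases (i) and (ii), and $N=s+1$ in case (iii). In all cases $d\leq N$, and Corollary \ref{enoughtori} applies to the marked models of rank $N$. Such marked models exist by Lemma \ref{firstmodel}. Choose one, $(B,a)$, for which $\dim_K(\ker(da))$ is minimal.

If $\ker(da)\neq0$, then $\Ima(da)$ is a proper subspace of $\Theta_a$. Corollary \ref{enoughtori} and Proposition \ref{twist} then contradict minimality. So $da$ is injective, and $a$ is surjective by Lemma \ref{surjective}. In cases (i) and (ii), both $B$ and $K$ have dimension $q^d$ over $L$. Hence $a$ is an isomorphism, and it transports the free action of $G$ to $\spec(K)$.

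In case (iii), $\Ima(da)$ is a hyperplane of $\Theta_a$. By Corollary \ref{enoughtori}, there is a uniform $T\subseteq\Gamma_B$ of multiplicative type whose Lie algebra $\ft$ satisfies $\ev(\ft)\not\subseteq\Ima(da)$. We claim that $G\times T$ acts freely on $\spec(B)$ and that $\dim(\ft)=1$.

To see this, we work over $\overline K$. Let $S\subseteq G\times T$ be the stabilizer of the unique point. As $G$ acts freely, $S$ embeds in $T$. So $S$ is diagonalizable, and its projection to $G$ is trivial by (F3). Thus $S\subseteq T$. The differential $\fg\oplus\ft\to\Theta_a$ of the orbit map has kernel $\Lie(S)$, which is a proper subspace of $\ft$. Its rank is therefore at least $s+1$, so it is surjective. Now $S$ is central in $G\times T$, so it acts trivially on the orbit, and hence on $\Theta_a$. Since $S$ is diagonalizable, we can choose $S$-invariant coordinates on $B$ by Remark \ref{coordinates}. But $S\subseteq\GL(B)$, so $S$ is trivial. The map $\fg\oplus\ft\to\Theta_a$ is then bijective, and the claim follows.

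Consequently $T$ has order $q$, the algebra $B^T$ has dimension $q^s$, and $G$ acts freely on $\spec(B^T)$. The kernel of the restriction $\Theta_a\to\Der_L(B^T,K)$ is the tangent space to the $T$-orbit, namely the line $\ev(\ft\otimes_LK)$. This line meets $\Ima(da)$ trivially. By Lemma \ref{surjective}, $a\colon B^T\to K$ is surjective, and it is an isomorphism by a dimension count.
\end{proof}

Rational actions of a finite $k$-group scheme on a variety $X$ correspond bijectively to actions on $\spec(k(X))$ \cite[Corollary 3.4]{Brion}. The generically free ones correspond to the free ones.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Choose $n\geq1$ at least equal to the height of $G$, and put $K=k(X)$ and $L=kK^q$. By Example \ref{uniformexamples}, $K$ is uniform of rank $\dim(X)$ over $L$. The hypotheses on $G$ pass to $G_L$. So Theorem \ref{fieldthm} gives a free action of $G_L$ on $\spec(K)$ over $L$. It is in particular a free action of $G$ on $\spec(K)$ over $k$.
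\end{proof}

\begin{rmk}\leavevmode
\begin{enumerate}
\item A free action of $G$ on $\spec(k(t_1,\dots,t_s))$ fixes $k(t_1^q,\dots,t_s^q)$. By the first point of Example \ref{uniformexamples}, it induces a generically free rational action on every variety of dimension $s$. Hence $\nu(G)=s$ if and only if $G$ acts rationally and generically freely on $\Pj^s_k$, and this property is stable under products. Over a perfect field, a commutative infinitesimal group scheme is the product of a unipotent one and one of multiplicative type. So cases (ii) and (iii) also recover the existence statement of \cite[Remark 5.13]{Gouthier}.
\item If $s=1$, then either $G_1$ is of multiplicative type or $G$ is unipotent, by Lemma \ref{semisimple}. So $\nu(G)=1$. Together with Proposition \ref{sharp}, this gives the optimal bound for every $s$ over an imperfect field of odd characteristic: it is $1$ for $s=1$ and $s+1$ for $s\geq2$.
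\end{enumerate}
\end{rmk}

\subsection{Arbitrary finite group schemes}

\begin{proof}[Proof of Corollary \ref{finite}]
The two conditions are necessary, the first one by \cite[Proposition 3.14]{Gouthier}. Conversely, put $\Pi=G_{\mathrm{red}}$. As $k$ is perfect, $\Pi$ is \'etale and $G=G^0\rtimes\Pi$. Let $\Pi$ act freely on $\spec(K)$, where $K=k(X)$ and $\dim(X)>\dim_k(\Lie(G))$.

Choose $n\geq1$ at least equal to the height of $G^0$, and put $K_0=K^\Pi$ and $L=kK_0^q$. Then $K_0/L$ is uniform of rank $\dim(X)$. Since this extension is purely inseparable, the $\Pi$-torsor $\spec(K)\to\spec(K_0)$ comes from a $\Pi$-torsor $P$ over $L$:
$$\spec(K)=P\times_L\spec(K_0).$$
Let $G'=(P\times_kG^0)/\Pi$ be the twist of $G^0$ by $P$, for the conjugation action. By Theorem \ref{fieldthm}, the $L$-group scheme $G'$ acts freely on $\spec(K_0)$. After base change to $P$, we obtain a free action of $G^0$ on $\spec(K)$ which satisfies
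$$\pi\cdot(g\cdot y)=(\pi g\pi^{-1})\cdot(\pi\cdot y)$$
for all points $\pi$ of $\Pi$, $g$ of $G^0$ and $y$ of $\spec(K)$. So the two actions combine into an action of $G$. The stabilizer of a geometric point meets $G^0$ trivially. It is therefore reduced, hence contained in $\Pi$, hence trivial.
\end{proof}

\section{Obstructions}\label{obstructions}

\subsection{The extra dimension is necessary}

Let $G$ have height one and Lie algebra $\fg$ of dimension $s$, and let $K=k(t_1,\dots,t_s)$. A generically free rational action of $G$ on $\Pj^s_k$ gives a homomorphism of restricted Lie algebras $\fg\to\Der_k(K)$ which takes a $k$-basis of $\fg$ to a $K$-basis. In both parts of Proposition \ref{sharp} we get a contradiction from the dual basis of $\Omega^1_{K/k}$.

\begin{proof}[Proof of Proposition \ref{sharp}(a)]
We follow \cite[\S\S2--3]{EV}. Let $\fg$ have a basis made of $e_1,e_2,e_3$, of central elements $z_{ij,l}$ for $1\leq i<j\leq3$ and $l\in\Z/r\Z$, and of $s-3-3r$ further central elements with zero $p$th power. We impose
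$$[e_i,e_j]=z_{ij,0},\qquad e_i^{[p]}=0,\qquad z_{ij,l}^{[p]}=z_{ij,l+1}.$$
Since $(\ad e_i)^2=0$, this defines a restricted Lie algebra. Suppose that the corresponding group scheme acts rationally and generically freely on $\Pj^s_k$. We may assume $k$ algebraically closed. Let $\omega_i$ and $\theta_{ij,l}$ be the members of the dual basis that correspond to $e_i$ and $z_{ij,l}$. They are closed, except that
$$d\theta_{ij,0}=-\omega_i\wedge\omega_j.$$

The Cartier operator $C$ on closed $1$-forms satisfies $(C\eta)(D)^p=\eta(D^p)-D^{p-1}(\eta(D))$, and its kernel consists of the exact forms \cite[Chapitre 2]{Cartier}. Evaluating on our basis, we find that $C\omega_i=0$ and that $C\theta_{ij,l}=\theta_{ij,l-1}$ for $l\neq0$. Let $x_i$ be any primitive of $\omega_i$. For $i<j$, the form $\eta_{ij}=\theta_{ij,0}+x_i\omega_j$ is closed. Since $e_j(x_i)=0$, the same formula gives $C\eta_{ij}=\theta_{ij,r-1}$. Therefore
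\begin{equation}\label{cartier}
C^r\eta_{ij}=\theta_{ij,0},\qquad\eta_{ij}-C^r\eta_{ij}=x_i\omega_j.
\end{equation}

We show that the non-zero form $\omega=\omega_1\wedge\omega_2\wedge\omega_3$ is regular along every prime divisor of $\Pj^s_k$. This contradicts $H^0(\Pj^s_k,\Omega^3)=0$.

Let $v$ be the valuation of such a divisor and $y_1$ be a uniformizer. Let $y_2,\dots,y_s$ be units lifting a $p$-basis of the residue field. Every element of $K$ is uniquely a sum $\sum c_\beta^py^\beta$ over $\beta\in\{0,\dots,p-1\}^s$, and its valuation is the least valuation of a term. Define the valuation of a differential form as the least valuation of its coefficients in the basis given by wedge products of the $dy_h/y_h$. We have $d(c^py^\beta)=c^py^\beta\sum_h\beta_h\,dy_h/y_h$. Moreover $C$ sends a closed form $\sum_{h,\beta}c_{h\beta}^py^\beta\,dy_h/y_h$ to $\sum_hc_{h0}\,dy_h/y_h$. It follows that
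$$v(d\eta)\geq v(\eta),\qquad v(C\eta)\geq v(\eta)/p,$$
and that we can choose the primitives so that $v(x_i)=v(\omega_i)$.

Put $m=-\min_iv(\omega_i)$. If $m\leq0$, the $x_i$ are regular and so is $\omega$. Suppose that $m>0$. If $v(\eta_{ij})<0$, then $v(C^r\eta_{ij})>v(\eta_{ij})$, and \eqref{cartier} gives $v(\eta_{ij})=v(x_i\omega_j)$. So $v(\eta_{ij})\geq-2m$ in all cases, and
$$v(\omega_i\wedge\omega_j)\geq v(\theta_{ij,0})\geq-2m/p^r.$$
Choose $i$ and $h$ such that the coefficient of $dy_h/y_h$ in $\omega_i$ has valuation $-m$. For $j\neq i$, subtract from $\omega_j$ the multiple of $\omega_i$ that cancels its coefficient of $dy_h/y_h$. The resulting form has valuation $v(\omega_i\wedge\omega_j)+m$. Hence
$$v(\omega)\geq-m+2(m-2m/p^r)=m(1-4/p^r)>0.$$
So every coefficient of $\omega$ is divisible by $y_1$, and $\omega$ is regular along the divisor.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}(b)]
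Choose $c\in k\setminus k^p$ and put $k'=k(\alpha)$ with $\alpha^p=c$. Let $\fg$ be abelian, with a basis made of $e$, $z$ and $s-2$ elements with zero $p$th power, where
$$e^{[p]}=cz,\qquad z^{[p]}=z.$$
Suppose that the corresponding group scheme $G$ acts rationally and generically freely on $\Pj^s_k$. Let $\omega,\theta\in\Omega^1_{K/k}$ be the members of the dual basis that correspond to $e$ and $z$.

Since $(e-\alpha z)^{[p]}=0$, we have $G_{k'}\simeq\mu_p\times\alpha_p^{s-1}$. The factor $\mu_p$ acts non-trivially on the field of $\alpha_p^{s-1}$-invariants of $K(\alpha)$. So this field contains an element $\phi\neq0$ with $z(\phi)=\phi$, and then
$$d\phi/\phi=\theta+\alpha\omega.$$
Let $\delta$ be the $K$-linear derivation of $K(\alpha)$ with $\delta(\alpha)=1$. It commutes with the derivations $\partial_i=\partial/\partial t_i$. Put $\psi=\delta(\phi)/\phi$. Applying $\delta$ once and twice to the coefficients of the last equality, we obtain
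$$d\psi=\omega\neq0,\qquad d(\delta\psi)=0.$$

Write $\phi$ as a constant times $\prod\pi^{n_\pi}$. Here the $\pi\in k'[t_1,\dots,t_s]$ are non-associate irreducible polynomials, each with one coefficient equal to $1$. As $d\psi\neq0$, there are $\pi$ and $i$ with $p\nmid n_\pi$ and $\partial_i(\delta\pi/\pi)=\delta(\partial_i\pi/\pi)\neq0$. So $\delta\pi$ and $\partial_i\pi$ are non-zero. Neither is divisible by $\pi$, by degree and by the normalization of $\pi$. Then $\partial_i\delta\psi$ has a pole of order $3$ along $\pi$, with leading term
$$2n_\pi(\delta\pi)^2\,\partial_i\pi/\pi^3,$$
because $p$ is odd. This contradicts $d(\delta\psi)=0$.
\end{proof}

\subsection{Actions that do not extend}

We use that a central simple algebra of degree $p$ over a field $L$ is split by $L^{1/p}$ \cite[\S9.1]{GS}.

\begin{proof}[Proof of Proposition \ref{noextension}]
Let $H=(\mathrm{PGL}_p)^{c+1}$ and $G=H_2$, so that $s=(c+1)(p^2-1)\geq2c+2$. Put $K=k(t_1,\dots,t_s)$ and $L=K^p$. For $0\leq j\leq c$, let $A_j$ be the $L$-algebra with generators $u,v$ and relations
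$$uv-vu=1,\qquad u^p=t_{2j+1}^p,\qquad v^p=t_{2j+2}^p.$$
It is central simple of degree $p$, and it is split by $K$. The tensor product $A$ of the $A_j$ is a central localization of a Weyl algebra. So it has no zero divisors, and it is a division algebra of degree $p^{c+1}$. Let $P$ be the $H$-torsor over $L$ defined by the $A_j$.

We first find $a\in P(K)$ with $da$ injective. As $P_K\simeq H_K$ is rational, there are functions $f_1,\dots,f_s$ that identify a dense open subset $U\subseteq P_K$ with an open subset of $\mathbb A^s_K$. Let $\partial_j=\partial/\partial t_j$ act on the functions on $P_K=P\times_L\spec(K)$ through the second factor, and put $\Lambda=(\partial_jf_i)_{i,j}$. For $a\in U(K)$, the matrix of $da$ is $(\partial_j(f_i(a)))_{i,j}-\Lambda(a)$. If $f_i(a)=b_i+b_0t_i$ with $b_0,\dots,b_s\in L$, this matrix is $b_0I-\Lambda(a)$. Its determinant is a non-zero rational function of $(b_0,\dots,b_s)$: in the variables $b_0$ and $b_i+b_0t_i$, it is a monic polynomial in $b_0$. Since $L$ is infinite, a suitable $a$ exists.

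By Lemma \ref{surjective}, $a\colon\spec(K)\to P$ is a closed immersion. As $K^p=L$, it factors through the fiber of $F_P\colon P\to P^{(p)}$ over an $L$-point. This fiber is an $H_1$-torsor, of degree $p^s=[K:L]$, so it equals $\spec(K)$. We obtain a free action of $H_1=\ker(F_G)$ on $\spec(K)$ whose induced $H$-torsor is $P$. Extend it to $K'=K(w_1,\dots,w_c)$ by letting $H_1$ fix the $w_i$. Its field of invariants is $L_1=L(w_1,\dots,w_c)$, and $A\otimes_LL_1$ is still a division algebra.

Suppose that this action extends to $G$. The extension is free, because its stabilizer is infinitesimal with zero Lie algebra. Let $L_2=(K')^G$. The base change to $L_1$ of the $G$-torsor $K'/L_2$ is induced from the $H_1$-torsor $K'/L_1$. So each $A_j\otimes_LL_1$ comes from a central simple algebra of degree $p$ over $L_2$, which is split by $L_2^{1/p}$.

Now $L_1/L_2$ is a torsor under $G/H_1$, which has height one and order $p^s$. Hence $L_1\subseteq L_2^{1/p}$. Since $[L_2^{1/p}:L_2]=p^{s+c}$, we get $[L_2^{1/p}:L_1]=p^c$. The division algebra $A\otimes_LL_1$ of degree $p^{c+1}$ is thus split by an extension of degree $p^c$, which is impossible.
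\end{proof}

\begin{thebibliography}{Wat79}

\bibitem[Alb39]{Albert} A. A. Albert, \textit{Structure of algebras}, Amer. Math. Soc. Colloq. Publ. 24, 1939.

\bibitem[Bas26]{Bassan} G. Bassan, \textit{Finite group schemes as fundamental group schemes of smooth projective varieties}, arXiv:2608.27246.

\bibitem[BS68]{BS} A. Borel and T. A. Springer, \textit{Rationality properties of linear algebraic groups II}, T\^ohoku Math. J. 20 (1968), 443--497.

\bibitem[Bri22]{Brion} M. Brion, \textit{Actions of finite group schemes on curves}, arXiv:2207.08209.

\bibitem[Car58]{Cartier} P. Cartier, \textit{Questions de rationalit\'e des diviseurs en g\'eom\'etrie alg\'ebrique}, Bull. Soc. Math. France 86 (1958), 177--251.

\bibitem[Cha76]{Chase} S. U. Chase, \textit{Infinitesimal group scheme actions on finite field extensions}, Amer. J. Math. 98 (1976), 441--480.

\bibitem[DG70]{DG} M. Demazure and P. Gabriel, \textit{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

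\bibitem[EV26]{EV} B. Erol and D. Valloni, \textit{Unramified differential forms and the Noether problem in positive characteristic}, arXiv:2612.37591.

\bibitem[GS06]{GS} P. Gille and T. Szamuely, \textit{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[Gou23]{Gouthier} B. Gouthier, \textit{Infinitesimal rational actions}, arXiv:2312.01765.

\bibitem[Wat79]{Waterhouse} W. C. Waterhouse, \textit{Introduction to affine group schemes}, Graduate Texts in Mathematics 66, Springer, 1979.

\end{thebibliography}
\end{document}
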